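\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
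\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\STP}{\mathrm{STP}}
\newcommand{\cSTP}{\mathcal{STP}}
\newcommand{\bkp}{\bar{\kappa}}
\newcommand{\eps}{\varepsilon}

\title[Products of Kappa Classes of Stable Toric Pairs]{Products of Kappa Classes on the KSBA Space\\ of Stable Toric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the degree of every monomial in the kappa classes on every torus-invariant subvariety of the KSBA moduli space of stable toric pairs. The formula is a sum of products of lattice indices. It holds for all lattice configurations and extends Han's formula for a single kappa class. We then study the top intersection numbers for the lattice points of a dilated $d$-dimensional polytope $kQ$. Han's product formula for intervals extends to every $Q$ to leading order. For smooth $Q$ and $d\geq3$, we determine the correction term, and show that it is $\exp(o(k^{d-2}))$ for all monomials if and only if $Q$ is K-semistable.
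\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The intersection numbers of Mumford's kappa classes \cite{Mum} are among the basic invariants of the moduli spaces of stable curves. They are described by exact results, such as Kontsevich's theorem \cite{Kon}, and by asymptotic results, such as the large genus expansions of Mirzakhani and Zograf \cite{MZ}. Following a question of Donaldson \cite{Don20}, Alexeev \cite{Ale25,Ale26} defined kappa classes on KSBA moduli spaces in all dimensions and gave a criterion for a monomial in them to vanish. We prove both exact and asymptotic results for stable toric pairs.

Let $A\subset M\cong\ZZ^d$ be a full-dimensional finite configuration. The normalized main component $\cSTP$ of the moduli stack of stable toric pairs \cite{Alexeev02} has dimension $n=|A|-d-1$, and its coarse space $\STP$ is the toric variety of the secondary polytope $\Sec(A)$. Let $\kappa_r$ and $\bkp_r$ be the normalized kappa classes on these two spaces. For a full-dimensional subset $C\subset A$, let $L_C$ be its lattice of affine relations and put $g_C=[M:\ZZ(C-C)]$. Han \cite[Theorem~1.1]{Han} proved that
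\begin{equation}\label{eq:han}
\deg(\bkp_r\cap[V_\cS])=\sum_{C\in\cS^{\max},\ |C|=d+r+1}g_C
\end{equation}
for the $r$-dimensional orbit closure $V_\cS$ of a regular subdivision $\cS$. She evaluated products of kappa classes for the configurations $A=\{0,\ldots,N\}$, where
\begin{equation}\label{eq:han-interval}
\int_{\STP}\bkp_{r_1}\cdots\bkp_{r_s}=N^{s-2}\prod_{i=1}^s(r_i+1).
\end{equation}

Our first result extends \eqref{eq:han} to all monomials. Let $L_\cS\subset L_A$ be the character lattice of $V_\cS$, and fix generic height functions $\omega_1,\ldots,\omega_s:A\to\RR$. Consider tuples $(D_1,\ldots,D_s)$ in which each $D_i$ is a full-dimensional subset of a cell $C_i\in\cS^{\max}$. We call such a tuple \emph{admissible} if the sum of the $L_{D_i}$ is direct and of finite index in $L_\cS$, and there is a single function $\omega:A\to\RR$ such that each $D_i$ is a cell of the regular subdivision of $C_i$ induced by $\omega+\omega_i$.

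\begin{theorem}\label{thm:main}
Let $r_1,\ldots,r_s\geq0$ have sum $\dim V_\cS$. Then
$$
\deg(\bkp_{r_1}\cdots\bkp_{r_s}\cap[V_\cS])
=\sum_{\substack{(D_1,\ldots,D_s)\ \mathrm{admissible}\\ |D_i|=d+r_i+1}}
g_{D_1}\cdots g_{D_s}\,[L_\cS:L_{D_1}\oplus\cdots\oplus L_{D_s}].
$$
\end{theorem}

On $\STP$, such products can also be approached from \eqref{eq:han} by the fan displacement rule of \cite{FS97}. We use fiber powers of the family instead. This does not rely on \eqref{eq:han}, applies to nonregular subdivisions (Theorem~\ref{thm:general}), and gives the integral formula on which our asymptotic results rest. In dimension one, the sum can be made completely explicit.

\begin{theorem}\label{thm:line}
Let $A\subset\ZZ$ be any configuration, and let $r_1,\ldots,r_s$ be positive integers with sum $n$. For $i=s,s-1,\ldots,2$ in turn, delete $r_i$ consecutive interior points from what remains of $A$, and let $\ell_i$ be the length of the resulting gap. Then
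$$
\int_{\cSTP}\kappa_{r_1}\cdots\kappa_{r_s}=\sum\ell_2\cdots\ell_s,
$$
where the sum is over all such sequences of deletions.
\end{theorem}

We next ask what becomes of \eqref{eq:han-interval} in higher dimensions. Fix a $d$-dimensional lattice polytope $Q$ and take $A=kQ\cap M$. For a tuple $\br=(r_1,\ldots,r_s)$ of positive integers with sum $n$, define $\Theta_k(\br)$ by
$$
\int_{\STP}\bkp_{r_1}\cdots\bkp_{r_s}
=\Theta_k(\br)\,\Vol_\ZZ(kQ)^s\prod_{i=1}^s\binom{d+r_i}{d},
$$
where $\Vol_\ZZ$ is the normalized volume. Formula \eqref{eq:han-interval} says that $\Theta_k(\br)=k^{-2}$ for $Q=[0,1]$. To leading order, the same product formula holds for every polytope.

\begin{theorem}\label{thm:leading}
Let $Q$ be any lattice polytope and $0<\eps<1$. For all large $k$ and all $\br$,
$$
n^{-5d-12}(1-\eps)^s\leq\Theta_k(\br)\leq1.
$$
\end{theorem}

The next term is governed by K-stability. Let $d\sigma$ be the measure on $\partial Q$ defined on each facet by its lattice, let $|Q|$ be the Lebesgue measure of $Q$, and put $\bar S=\sigma(\partial Q)/|Q|$. Set
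$$
\cL(f)=\int_{\partial Q}f\,d\sigma-\bar S\int_Qf\,dx,
\qquad
\fD(Q)=\sup_{f}\frac{-\cL(f)}{\|f\|_{L^2(Q)}},
$$
where $f$ ranges over the nonzero continuous convex functions on $Q$. The functional $\cL$ is the toric Futaki invariant of Donaldson \cite{Don02}, and $Q$ is \emph{K-semistable} if $\fD(Q)=0$. In general, $\fD(Q)$ is the norm of Sz\'ekelyhidi's optimal destabilizer \cite{Sze}. We call $Q$ \emph{smooth} if its toric variety is smooth.

\begin{theorem}\label{thm:second}
Let $Q$ be smooth of dimension $d\geq3$. If $k\to\infty$ and $\max_ir_i=o(k)$, then
\begin{equation}\label{eq:second}
\log\Theta_k(\br)=-\left(\frac{r_1+\cdots+r_s}{r_1^2+\cdots+r_s^2}\cdot\frac{\fD(Q)^2}{8}+o(1)\right)k^{d-2}.
\end{equation}
Moreover, $\log\Theta_k(\br)\geq-(\fD(Q)^2/8+o(1))k^{d-2}$ uniformly over all $\br$. For a smooth polygon, $|\log\Theta_k(\br)|$ is bounded by a power of $\log k$, uniformly over all $\br$.
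\end{theorem}

\begin{corollary}
A smooth polytope $Q$ of dimension $d\geq3$ is K-semistable if and only if $\log\Theta_k(\br)=o(k^{d-2})$ uniformly over all $\br$.
\end{corollary}

In \eqref{eq:second}, one can neither replace $o(k)$ by $O(k)$ nor omit smoothness; see Examples~\ref{ex:range} and~\ref{ex:singular}. We do not determine the coefficient of $k^{d-2}$ in those cases.

Since $\bkp_1$ is the GKZ polarization \cite[Theorem~1.3]{Han}, the case $\br=(1,\ldots,1)$ says that the normalized volume of $\Sec(kQ\cap M)$ is
$$
\bigl((d+1)\Vol_\ZZ(kQ)\bigr)^n\exp\Bigl(-\bigl(\tfrac18\fD(Q)^2+o(1)\bigr)k^{d-2}\Bigr).
$$
The closest earlier result is due to Li, Sheng and Yao \cite{LSY}, who show that the shortest vector of this polytope, suitably rescaled, converges to the optimal destabilizer. Our lower bounds use Gurvits's inequality for mixed volumes \cite{Gur} to reduce the problem to one about random points in $Q$.

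Section~\ref{sec:prelim} collects background, and Section~\ref{sec:main} proves the intersection formula and its integral form. Section~\ref{sec:explicit} treats products of two classes and configurations on a line. Theorems~\ref{thm:leading} and~\ref{thm:second} are proved in Sections~\ref{sec:dilations} and~\ref{sec:K}. The ground field is $\mathbb C$.

\section{Stable Toric Pairs and Mixed Volumes}\label{sec:prelim}

We fix notation for the moduli problem and state the facts about mixed volumes that we use.

\subsection{Kappa Classes and Toric Test Varieties}

For a lattice $L$, write $T_L=\Hom(L,\mathbb G_m)$. For a full-dimensional $C\subset A$, let $\Delta_C\subset\RR^C$ be the standard simplex, let $M_C\subset\ZZ^C$ be the lattice of vectors with coordinate sum zero, and let $\Lambda_C=\ZZ(C-C)$. The map $u\mapsto\sum u_aa$ gives an exact sequence
\begin{equation}\label{eq:exact}
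0\longrightarrow L_C\longrightarrow M_C\longrightarrow\Lambda_C\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:index}
If $C'\subset C$ are full-dimensional, then the projection $L_C\to\ZZ^{C\setminus C'}$ has kernel $L_{C'}$ and image of index $g_{C'}/g_C$.
\end{lemma}

\begin{proof}
We have $M_C/M_{C'}=\ZZ^{C\setminus C'}$. The Snake Lemma, applied to \eqref{eq:exact} for $C'$ and $C$, identifies the cokernel with $\Lambda_C/\Lambda_{C'}$.
\end{proof}

The following facts are from \cite{Alexeev02}; see also \cite[Section~2]{Han}. A family $\pi:(X,B)\to Z$ of stable toric pairs associated to $A$ is flat and projective with reduced fibers. It has a $T_M$-equivariant morphism $p:X\to\PP^A$ with $\mathcal O(B)=p^*\mathcal O(1)$. The normalized kappa class is $\kappa_r=\pi_*(c_1(B)^{d+r})$. It commutes with base change and descends to a rational operational class $\bkp_r$ on the coarse space $\STP^{\mathrm{gen}}$ of all such pairs \cite{Ale26}.

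Each pair has a marked subdivision $\cS$, whose maximal cells $C$ index its components. The open orbit of the component of $C$ is mapped by $p$, with degree $g_C$, onto a $T_M$-orbit in the torus $T_{M_C}\subset\PP^C$. This orbit is the fiber of $T_{M_C}\to T_{L_C}$ over a point $t_C$, which depends only on the isomorphism class of the pair.

\begin{definition}
A \emph{toric test variety of type $\cS$} is a proper variety $V$ with a morphism to $\STP^{\mathrm{gen}}$ and a dense open subset $T_L$ parametrizing pairs with subdivision $\cS$, such that each $t_C:T_L\to T_{L_C}$ is a translate of the homomorphism dual to a lattice map $\iota_C:L_C\to L$.
\end{definition}

The maps $t_C$ are equivariant for the torus of $\PP^A$. Hence an orbit closure $V_\cS\subset\STP$ is a toric test variety, with $L=L_\cS$ and with the inclusions as the maps $\iota_C$. The definition also allows nonregular subdivisions, which occur outside the main component.

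The generic stabilizer of $\cSTP$ has order $g_A$. We write
$$
\langle r_1,\ldots,r_s\rangle_A=\int_{\cSTP}\kappa_{r_1}\cdots\kappa_{r_s}
=\frac1{g_A}\int_{\STP}\bkp_{r_1}\cdots\bkp_{r_s}.
$$

\subsection{Mixed Volumes}

Let $\Gamma$ be a lattice of rank $N$, let $\vol_\Gamma$ be the associated Lebesgue measure, and put $\Vol_\Gamma=N!\vol_\Gamma$. Mixed volumes of compact convex sets are defined by
$$
\vol_\Gamma\Bigl(\sum t_iK_i\Bigr)=\sum_{k_1+\cdots+k_s=N}\MV_\Gamma(K_1[k_1],\ldots,K_s[k_s])\prod_i\frac{t_i^{k_i}}{k_i!}.
$$
They are nonnegative, monotone and translation invariant, and $\MV_\Gamma(K[N])=\Vol_\Gamma(K)$. Let $K_i=\Conv(C_i)$ for finite labeled configurations $C_i$ in $\Gamma$. By Bernstein's theorem \cite{Ber}, the mixed volume counts the common zeros in $T_\Gamma$ of general Laurent polynomials, $k_i$ of which have support $C_i$. By Huber and Sturmfels \cite{HS}, for generic functions $\omega_i:C_i\to\RR$,
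\begin{equation}\label{eq:HS}
\MV_\Gamma(K_1[k_1],\ldots,K_s[k_s])=\sum_{(D_i)}\Bigl[\Gamma:\sum_i\ZZ(D_i-D_i)\Bigr].
\end{equation}
Here the sum is over the subsets $D_i\subset C_i$ of size $k_i+1$ such that the index is finite and, for some linear function $\varphi$ on $\Gamma_\RR$, each $D_i$ is the set of minima of $\varphi+\omega_i$ on $C_i$.

Finally, Gurvits \cite[Theorem~2.1]{Gur} proved that, for all compact convex sets $K_1,\ldots,K_N$,
\begin{equation}\label{eq:gurvits}
\MV(K_1,\ldots,K_N)\geq\inf_{y_1+\cdots+y_N=0}\Vol\Bigl(\frac1N\sum_ie^{y_i}K_i\Bigr).
\end{equation}

\section{The Main Intersection Formula}\label{sec:main}

We express a product of kappa classes as a sum of mixed volumes of simplices, and then evaluate these in two ways. Let $V\supset T_L$ be a toric test variety of type $\cS$, and let $r_1+\cdots+r_s=\dim V$.

\subsection{Fiber Powers of the Family}

For $\mathbf C=(C_1,\ldots,C_s)\in(\cS^{\max})^s$, let $\Gamma_{\mathbf C}$ be the quotient of $L\oplus\bigoplus_iM_{C_i}$ that identifies each $u\in L_{C_i}\subset M_{C_i}$ with $\iota_{C_i}(u)\in L$. The exact sequence
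\begin{equation}\label{eq:gamma}
0\longrightarrow L\longrightarrow\Gamma_{\mathbf C}\longrightarrow\bigoplus_i\Lambda_{C_i}\longrightarrow0
\end{equation}
shows that it is a lattice of rank $\sum(d+r_i)$. Translate $\Delta_{C_i}$ so that one vertex is the origin, and let $\Delta_i$ be its image in $\Gamma_{\mathbf C}\otimes\RR$.

\begin{lemma}\label{lem:power}
We have
$$
\deg(\bkp_{r_1}\cdots\bkp_{r_s}\cap[V])=\sum_{\mathbf C}g_{C_1}\cdots g_{C_s}\MV_{\Gamma_{\mathbf C}}(\Delta_1[d+r_1],\ldots,\Delta_s[d+r_s]).
$$
\end{lemma}

\begin{proof}
Choose a variety $Z$, finite of some degree $e$ over $V$, that carries a family $X\to Z$ \cite[Proposition~2.6]{Vis}. Let $Y$ be the $s$-fold fiber power of $X$ over $Z$, and let $h_i$ be the pullback of the hyperplane class of $\PP^A$ through the $i$-th factor. By flat base change and the projection formula, $e$ times the left-hand side equals $\deg(\prod h_i^{d+r_i}\cap[Y])$.

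The scheme $Y$ is flat over $Z$ with reduced fibers, so it is reduced and all its components dominate $Z$. The $h_i$ are base point free. By Bertini's theorem, the degree is therefore the number of points cut out on any dense open subset of $Y$ by general hyperplanes. One such subset is the disjoint union of the sets $Y_{\mathbf C}$, where $Y_{\mathbf C}$ consists of the points over $T_L$ whose $i$-th coordinate lies in the open orbit indexed by $C_i$. The set $Y_{\mathbf C}$ maps with degree $e\prod g_{C_i}$ onto
$$
\Bigl\{(t,y_1,\ldots,y_s)\in T_L\times\prod_iT_{M_{C_i}}\ :\ y_i\mapsto t_{C_i}(t)\text{ for all }i\Bigr\},
$$
which is a coset of $T_{\Gamma_{\mathbf C}}$. On this coset, a general hyperplane in the $i$-th factor is given by a general Laurent polynomial supported on the images of the vertices of $\Delta_{C_i}$. Bernstein's theorem completes the proof.
\end{proof}

\subsection{Computation by Mixed Subdivisions}

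A linear function on $L_C$ is the same as a height function on $C$ modulo affine functions, so it induces a regular subdivision of $C$ by lower hulls. Fix generic $\omega_1,\ldots,\omega_s\in\RR^A$. A tuple of full-dimensional subsets $D_i\subset C_i\in\cS^{\max}$ is \emph{admissible} for $V$ if
\begin{enumerate}
\item the map $\bigoplus L_{D_i}\to L$ given by the $\iota_{C_i}$ is injective with finite cokernel;
\item for some $\omega\in\Hom(L,\RR)$, each $D_i$ is a cell of the subdivision of $C_i$ induced by $\omega\circ\iota_{C_i}+\omega_i$.
\end{enumerate}
For $V=V_\cS$ this is the notion defined in the introduction. Note that $D_i$ determines $C_i$. By (1), the equations $\omega\circ\iota_{C_i}=-\omega_i$ on $L_{D_i}$ determine $\omega$, so (2) is an explicit list of strict linear inequalities.

\begin{theorem}\label{thm:general}
For every toric test variety $V$,
$$
\deg(\bkp_{r_1}\cdots\bkp_{r_s}\cap[V])
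=\sum_{\substack{(D_i)\ \mathrm{admissible}\\ |D_i|=d+r_i+1}}
g_{D_1}\cdots g_{D_s}\Bigl[L:\bigoplus_iL_{D_i}\Bigr].
$$
\end{theorem}

\begin{proof}
Apply \eqref{eq:HS} to each term of Lemma~\ref{lem:power}. Let $D_i\subset C_i$ have size $d+r_i+1$. By \eqref{eq:gamma}, the map $\bigoplus M_{D_i}\to\Gamma_{\mathbf C}$ can have finite cokernel only if every $D_i$ is full-dimensional. In that case, compare \eqref{eq:gamma} with the sum of the sequences \eqref{eq:exact} for the $D_i$. The Snake Lemma shows that the cokernel is finite exactly when (1) holds, and that its order is
$$
\Bigl[L:\bigoplus_iL_{D_i}\Bigr]\prod_i\frac{g_{D_i}}{g_{C_i}}.
$$
A linear function on $\Gamma_{\mathbf C}$ consists of some $\omega\in\Hom(L,\RR)$ and, for each $i$, an arbitrary extension of $\omega\circ\iota_{C_i}$ to $M_{C_i}$. These extensions differ by affine functions on $C_i$. Hence the condition on minima in \eqref{eq:HS} is condition (2).
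\end{proof}

This proves Theorem~\ref{thm:main}. For $s=1$ and $V=V_\cS$, the inclusions $L_{D_1}\subset L_{C_1}\subset L_\cS$ are saturated. Thus (1) forces $D_1=C_1$ and $L_{C_1}=L_\cS$, and we recover \eqref{eq:han}.

\subsection{The Integral Formula}

Let $Q=\Conv(A)$, and view points of $\Delta_A$ as probability measures on $A$. For $x\in Q$, let
$$
P_x=\Bigl\{\mu\in\Delta_A:\sum_a\mu_aa=x\Bigr\}.
$$
These are the fibers whose Minkowski integral is the fiber polytope of Billera and Sturmfels \cite{BS}. They are parallel to $L_A$, and we measure them in this lattice. We write $\avg$ for the mean value over $Q$.

\begin{proposition}\label{prop:integral}
Let $r_1+\cdots+r_s=n$, and let $x_1,\ldots,x_s$ be independent uniform points of $Q$. Put $\Theta=\EE\MV(P_{x_1}[r_1],\ldots,P_{x_s}[r_s])$. Then
$$
\int_{\STP}\bkp_{r_1}\cdots\bkp_{r_s}=\Theta\,\Vol_\ZZ(Q)^s\prod_i\binom{d+r_i}{d}.
$$
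For every positive concave function $\gamma$ on $Q$ and every affine basis $I\subset A$,
\begin{equation}\label{eq:upper}
\Theta\leq\prod_i\avg(\gamma^{r_i})\Big/\prod_{a\in A\setminus I}\gamma(a).
\end{equation}
In particular, $\Theta\leq1$.
\end{proposition}

\begin{proof}
For $V=\STP$, Lemma~\ref{lem:power} has one term. Up to translations, the fiber of $\sum t_i\Delta_i$ over $(t_1x_1,\ldots,t_sx_s)$ in \eqref{eq:gamma} is $\sum t_iP_{x_i}$. By Fubini's theorem,
$$
g_A^s\vol_\Gamma\Bigl(\sum t_i\Delta_i\Bigr)=(t_1\cdots t_s)^d\int_{Q^s}\vol_{L_A}\Bigl(\sum t_iP_{x_i}\Bigr)dx.
$$
Comparing the coefficients of $\prod t_i^{d+r_i}$ gives the formula.

By Jensen's inequality, the projection of $P_x$ to $\RR^{A\setminus I}$ lies in $\gamma(x)$ times the simplex $\{u\geq0:\sum\gamma(a)u_a\leq1\}$. This simplex has normalized volume $\prod_{a\notin I}\gamma(a)^{-1}$. The projection identifies $L_A$ with a sublattice of $\ZZ^{A\setminus I}$, so \eqref{eq:upper} follows from monotonicity.
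\end{proof}

\section{Explicit Formulas}\label{sec:explicit}

We describe the admissible tuples for $V=\STP$ in two cases.

\subsection{Products of Two Kappa Classes}

\begin{corollary}
Lift $A$ by a generic height function. Then $\langle n-r,r\rangle_A$ is the sum of the normalized volumes of the $d$-simplices with vertices in $A$ whose lifted hyperplane has exactly $r$ lifted points strictly below it.
\end{corollary}

\begin{proof}
Only $\omega_2-\omega_1$ matters, so take $\omega_1=0$. Let $I=D_1\cap D_2$. Condition (1) says that $I$ is affinely independent. Since $|D_1|+|D_2|=|A|+d+1$, this means that $I$ is an affine basis and $D_1\cup D_2=A$. Let $\ell$ be the affine function equal to $\omega_2$ on $I$. We may take $\omega=0$ on $D_1$ and $\omega=\ell-\omega_2$ on $D_2$. Then (2) says that $\omega_2<\ell$ on $D_2\setminus I$ and $\omega_2>\ell$ on $D_1\setminus I$. By Lemma~\ref{lem:index}, the index of $L_{D_1}\oplus L_{D_2}$ in $L_A$ is $g_Ag_I/(g_{D_1}g_{D_2})$. So the pair contributes $g_I$, the normalized volume of $\Conv(I)$, to $\langle n-r,r\rangle_A$.
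\end{proof}

Thus these numbers are the coefficients of the flat arrangement polynomial of the vectors $(1,a)$, studied by K\'alm\'an, M\'esz\'aros and Postnikov \cite{KMP}. Its independence of the height function is due to Li and Postnikov, and Gao and Yuan \cite{GY} have related it to mixed volumes.

\subsection{Configurations on a Line}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
For $s=1$ both sides equal $1$. For $s\geq2$, use generic heights $t\omega_1,\ldots,t\omega_{s-1},\omega_s$ with $\omega_s$ strictly convex. The function $\omega$ in (2) depends affinely on $t$, so the admissible tuples are the same for all small $t>0$.

Fix one and let $t\to0$. We obtain a function $\omega$ on $A$, affine functions $\varphi_i\leq\omega$ with equality on $D_i$ for $i<s$, and a strictly concave function $q\leq\omega$ with equality on $D_s$. Put $\varphi=\max\varphi_i$ and $J=\{a\in A:q(a)>\varphi(a)\}$. The set $J$ misses $D_1,\ldots,D_{s-1}$, so (1) gives $n-r_s\leq\rk L_{A\setminus J}=n-|J|$. On the other hand, $q-\varphi$ is strictly concave, and is nonnegative at the $r_s+2$ points of $D_s$. Hence it has two zeros $a'<a''$ in $D_s$, the set $J$ consists of the $r_s$ points of $A$ between them, and $D_s=J\cup\{a',a''\}$. The tuple $(D_1,\ldots,D_{s-1})$ is then admissible for $A'=A\setminus J$.

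Conversely, take any such block $J$ and any admissible tuple for $A'$. Its function $\omega$ is proportional to $t$. Extend it to $J$ so that $\omega+\omega_s$ is affine on $D_s$. At $t=0$, strict convexity of $\omega_s$ shows that $\omega>0$ on $J$ and that $D_s$ is a cell for $\omega+\omega_s$. These strict inequalities persist for small $t$, so the extended tuple is admissible.

Projecting to $\ZZ^J$ and using Lemma~\ref{lem:index} twice, we find
$$
[L_A:L_{A'}\oplus L_{D_s}]=\frac{(a''-a')/g_{D_s}}{g_{A'}/g_A}.
$$
Theorem~\ref{thm:main} now gives
$\langle r_1,\ldots,r_s\rangle_A=\sum_J(a''-a')\langle r_1,\ldots,r_{s-1}\rangle_{A\setminus J}$,
and we conclude by induction.
\end{proof}

\begin{example}
For $A=\{0,\ldots,4\}$, deleting $1$, $2$ or $3$ first gives $\langle1,1,1\rangle_A=2\cdot5+2\cdot6+2\cdot5=32$, in agreement with \eqref{eq:han-interval}.
\end{example}

\section{Dilations of a Lattice Polytope}\label{sec:dilations}

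From now on $Q$ is a fixed lattice polytope and $k$ is large. We rescale $kQ\cap M$ to $A=Q\cap k^{-1}M$. This does not change the fibers of $\Delta_A$, so
\begin{equation}\label{eq:theta}
\Theta_k(\br)=\EE\MV(P_{x_1}[r_1],\ldots,P_{x_s}[r_s])
\end{equation}
for independent uniform $x_i\in Q$. In this section we find a condition on the $x_i$ under which this mixed volume is at least a fixed negative power of $n$.

The letters $c,C$ now denote positive constants that depend only on $Q$ and on parameters fixed before $k$. Note that $n\asymp k^d$. A probability is \emph{overwhelming} if it is $1-O(k^{-j})$ for every $j$. Let $b$ be the barycenter of $Q$, let $\bar a$ be the mean of the points of $A$, and put $\bar x=\frac1n\sum r_ix_i$.

A piecewise linear convex function $f$ on $Q$ is \emph{normalized} if $f\geq0$ and $f(b)=0$. Such a function satisfies $\int_Qf\leq C\int_{\partial Q}f$, and it is Lipschitz with constant $C\int_Qf$ on any fixed compact subset of the interior. For $U\subset Q$, let $\cF(U)$ be the set of normalized functions $\max(0,\ell_1,\ldots,\ell_j)$ in which each $\ell_i$ is affine and nonnegative at some point of $U$. By taking supporting affine functions, we see that
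\begin{equation}\label{eq:minimal}
\parbox{0.84\textwidth}{for every normalized $f$ and every finite subset of $U$, some $f'\in\cF(U)$ satisfies $f'\leq f$, with equality on that subset.}
\end{equation}

Let $\xi_a$, $a\in A$, be independent exponential variables of mean $1$. Then $\zeta=\xi/\sum_a\xi_a$ is uniform on $\Delta_A$. By Bernstein's inequality \cite[Chapter~2]{BLM}, with overwhelming probability
\begin{equation}\label{eq:zeta}
\Bigl|\frac n{\sum_a\xi_a}-1\Bigr|\leq\frac{\log^2k}{\sqrt n},
\qquad
\Bigl|\sum_a\zeta_aa-\bar a\Bigr|\leq\frac{\log^2k}{\sqrt n}.
\end{equation}

\subsection{A Lower Bound for Mixed Volumes of Fibers}

\begin{lemma}\label{lem:stability}
Let $K_1,\ldots,K_n\subset\RR^n$ be compact convex sets, with $n\geq4$, and let $0<\eta\leq1$. Suppose that every convex Minkowski combination of the $K_i$ has $\Vol\leq1$, that $K=\frac1n\sum K_i$ has $\Vol(K)\geq1-n^{-2}$, and that $\Vol(K_i)\geq\eta^n$ for all $i$. Then $\MV(K_1,\ldots,K_n)\geq\frac12(\eta/n)^3$.
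\end{lemma}

\begin{proof}
The function $\Phi(y)=\log\Vol(\frac1n\sum e^{y_i}K_i)$ is convex, being the logarithm of a positive combination of exponentials. Its partial derivatives at $0$ are $\alpha_i=\MV(K_i,K[n-1])/\Vol(K)$, and $\sum\alpha_i=n$. We have
$$
(1-n^{-2})(1+\alpha_i/n)\leq\Vol(K+n^{-2}K_i)\leq(1+n^{-2})^n\leq1+n^{-1}+n^{-2},
$$
so $\alpha_i\leq1+3/n$. Let $\sum y_i=0$ and $y^*=\max y_i$. By convexity,
$$
\Phi(y)\geq\Phi(0)-\sum_i(1+3/n-\alpha_i)y_i\geq\Phi(0)-3y^*.
$$
Keeping only one Minkowski summand gives $\Phi(y)\geq ny^*+n\log(\eta/n)$. Hence $(1+3/n)\Phi(y)\geq\Phi(0)+3\log(\eta/n)$. The right-hand side is negative, so it is also a lower bound for $\Phi(y)$. Now apply \eqref{eq:gurvits}.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\cG\subset\Delta_A$ be a Borel set that contains $\zeta$ with overwhelming probability. For large $k$ there is a Borel set $\Omega$ of barycenters of measures in $\cG$, of diameter at most $Cn^{-4}$ and volume at least $cn^{-4d}$, with the following property. Suppose that $x_1,\ldots,x_s\in U\subset Q$ have distance at least $n^{-2}$ from $\partial Q$, that $\bar x\in\Omega$, and that
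\begin{equation}\label{eq:domination}
\frac1n\sum_ir_if(x_i)\leq\mu(f)\qquad\text{for all }\mu\in\cG\text{ and }f\in\cF(U).
\end{equation}
Then $\MV(P_{x_1}[r_1],\ldots,P_{x_s}[r_s])\geq n^{-d-11}$.
\end{proposition}

\begin{proof}
Let $\Vol(P_z)$ attain its maximum $V_0$ at $z^*$. Since $\int\bkp_n=g_A$, Proposition~\ref{prop:integral} with $s=1$ gives $V_0\geq cn^{-d-1}$. If $z\in tz^*+(1-t)Q$, then $P_z$ contains a translate of $tP_{z^*}$. Therefore $\Vol(P_z)\geq(1-n^{-3})V_0$ on $z^*+n^{-4}(Q-z^*)$, and $\Vol(P_{x_i})\geq(cn^{-2})^nV_0$. By Fubini's theorem,
$$
\int_Q\Vol(P_z\setminus\cG)\,dz\leq\Pr(\zeta\notin\cG)\,V_0|Q|.
$$
By Markov's inequality, the set $\Omega$ of points $z\in z^*+n^{-4}(Q-z^*)$ with $\Vol(P_z\cap\cG)\geq(1-n^{-2})V_0$ thus has volume at least $\frac12n^{-4d}|Q|$.

We claim that $K=\frac1n\sum r_iP_{x_i}$ contains $P_{\bar x}\cap\cG$. This is the finite case of Strassen's theorem on the convex order \cite{Str}. Let $\mu\in P_{\bar x}\cap\cG$. By \eqref{eq:minimal}, the inequality \eqref{eq:domination} holds for all normalized $f$. It is an equality for affine $f$, so it holds for all piecewise linear convex $f$. Given $\omega\in\RR^A$, apply it to $f(x)=\min_{P_x}\omega$. Since $f(a)\leq\omega_a$, we get $\langle\omega,\mu\rangle\geq\mu(f)\geq\min_K\omega$. This proves the claim.

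Every convex combination of the $P_{x_i}$ lies in some $P_z$. Hence Lemma~\ref{lem:stability} applies, after dividing volumes by $V_0$, with $\eta=cn^{-2}$. The mixed volume is at least $cn^{-9}V_0$.
\end{proof}

\subsection{The Product Formula to Leading Order}

\begin{proof}[Proof of Theorem~\ref{thm:leading}]
The upper bound is in Proposition~\ref{prop:integral}. For the lower bound, take $b$ as the origin, fix $0<\eps<1/4$, and put $U=(1-\eps)Q$. Let $\cK=\{f\in\cF(U):\avg f=1\}$. An affine function $\ell$ that is nonnegative somewhere on $U$ satisfies $\avg\max(0,\ell)\geq c|\nabla\ell|$. So $\cK$ is uniformly Lipschitz, and hence totally bounded in the uniform norm. Let $\cG$ consist of the measures $\mu$ that satisfy the barycenter bound in \eqref{eq:zeta} and have $\mu(f)\geq1-\eps$ for all $f\in\cK$. Bernstein's inequality, applied to a finite net in $\cK$, shows that $\zeta\in\cG$ with overwhelming probability. Let $\Omega$ be given by Proposition~\ref{prop:criterion}. Its points tend to $0$.

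Fix a small $\delta>0$. Draw the $x_i$ independently and uniformly, from $\delta Q$ if $r_i>\delta^2n$ and from $(1-2\eps)Q$ otherwise. Then $\EE x_i=0$, and $\EE f(x_i)\leq1-2\eps$ for $f\in\cK$. Both $\bar x$ and $\frac1n\sum r_if(x_i)$ have variance at most $C\delta^2$, with $C$ independent of $\delta$. By Chebyshev's inequality and a finite net, with probability at least $1/2$ we have
$$
|\bar x|\leq\sqrt\delta,\qquad\frac1n\sum r_if(x_i)\leq1-\tfrac32\eps\quad\text{for all }f\in\cK.
$$
These tuples form a set $G\subset Q^s$ of uniform probability at least $\frac12\delta^{d/\delta^2}(1-2\eps)^{ds}$.

For $x\in G$, translate all the $x_i$ by a common vector $u\in\Omega-\bar x$. If $\delta$ is small and $k$ is large, the new tuple satisfies the hypotheses of Proposition~\ref{prop:criterion}. By Fubini's theorem, some single $u$ serves for a proportion at least $c|\Omega|$ of $G$. Translation preserves measure, so \eqref{eq:theta} gives $\Theta_k(\br)\geq cn^{-5d-11}(1-2\eps)^{ds}$. The theorem follows since $\eps$ is arbitrary.
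\end{proof}

\section{Comparison with K-Stability}\label{sec:K}

Assume now that $Q$ is smooth and $d\geq2$. To achieve \eqref{eq:domination}, we perturb the uniform distribution of the $x_i$ twice. The first perturbation makes the inequality true in expectation, and its cost is measured by $\fD=\fD(Q)$. The second absorbs the random fluctuations, at a cost of lower order. We write
$$
\Sigma(f)=\sum_{a\in A}f(a),\qquad\Sigma_\partial(f)=\sum_{a\in A\cap\partial Q}f(a).
$$

\subsection{Lattice Sums and Donaldson's Functional}

We first compare lattice sums with integrals. For related estimates, see \cite{LSY} and the work of Lee and Yotsutani cited there.

Choose a smooth partition of unity $(\chi_v)$ on $Q$, indexed by the vertices, such that the support of $\chi_v$ misses all facets not containing $v$. The primitive edge vectors at $v$ form a basis of $M$, and they define a grid of cubes with vertex set $k^{-1}M$. Let $\phi_a^v$ be the multilinear interpolation weights of this grid. For large $k$, the functions $\phi_a=\sum_v\chi_v\phi^v_a$, $a\in A$, satisfy
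$$
\phi_a\geq0,\qquad\sum_a\phi_a(x)=1,\qquad\sum_a\phi_a(x)a=x\qquad(x\in Q),
$$
and $\phi_a$ is supported within distance $C/k$ of $a$. Put $\Pi f=\sum f(a)\phi_a$. Then $\Pi f\geq f$ for convex $f$.

Suppose that $a$ lies on exactly $j$ facets. Expand $\chi_v$ at $a$, and use the central symmetry of $\phi_a^v$ when $j=0$. This gives
\begin{equation}\label{eq:weights}
\begin{aligned}
k^d\int_Q\phi_a&=1+O(k^{-2}),&\quad k^{d-1}\int_{\partial Q}\phi_a&=0&&(j=0),\\
k^d\int_Q\phi_a&=2^{-j}+O(k^{-1}),&k^{d-1}\int_{\partial Q}\phi_a&=j2^{1-j}+O(k^{-1})&&(j\geq1).
\end{aligned}
\end{equation}
For a fixed smooth $f$ we have $\Pi f=f+O(k^{-2})$, and so we recover the Euler--Maclaurin formula
\begin{equation}\label{eq:EM}
\Sigma(f)=k^d\int_Qf+\frac{k^{d-1}}2\int_{\partial Q}f+O(k^{d-2}).
\end{equation}

\begin{lemma}\label{lem:tilt}
The number $\fD$ is finite. For every $\eps>0$ there is a smooth function $h$ with $\int_Qh=0$ and $\|h\|_2\leq\fD+\eps$ such that, for large $k$, the probability density $p=(1+\frac h{2k})/|Q|$ has mean $\bar a+O(k^{-2})$ and satisfies
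$$
n\int_Qp\,\Pi f\leq\Sigma(f)\qquad\text{for all normalized }f.
$$
\end{lemma}

\begin{proof}
Let $b'$ be the barycenter of $d\sigma$, an interior point of $Q$. Let $\eta$ be a smooth probability density with mean $b'$. If its support is small enough, then
\begin{equation}\label{eq:eta}
\sigma(\partial Q)\int\eta f\leq\frac12\int_{\partial Q}f\qquad\text{for all convex }f\geq0\text{ with }f(b')=0.
\end{equation}
Subtracting a supporting function at $b'$ gives $\int_{\partial Q}f\geq\sigma(\partial Q)\int\eta f$ for every convex $f$. Hence $\fD<\infty$.

By the sandwich form of the Hahn--Banach theorem, there is a linear functional on $L^2(Q)$ of norm at most $\fD$ that dominates $-\cL$ on continuous convex functions. Thus there is $\psi_0\in L^2(Q)$ with $\|\psi_0-\bar S\|_2\leq\fD$ and $\int\psi_0f\leq\int_{\partial Q}f$ for all such $f$. Equality holds for affine $f$. For $0<t<1$, define $\psi$ by
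$$
\int\psi f=\iint f(tx+(1-t)y)\,\psi_0(x)\eta(y)\,dx\,dy.
$$
It is smooth, has compact support in the interior of $Q$, and tends to $\psi_0$ in $L^2$ as $t\to1$. Fix $t$ such that $h=\psi-\bar S$ has norm at most $\fD+\eps$. By convexity,
$$
\int\psi f\leq t\int_{\partial Q}f+(1-t)\sigma(\partial Q)\int\eta f,
$$
with equality for affine $f$. So $\int hf=\cL(f)$ for affine $f$. This gives $\int h=0$ and, by \eqref{eq:EM}, the statement about the mean of $p$.

Let $f$ be normalized, and let $f'=f-\ell$, where $\ell$ supports $f$ at $b'$. Then $-\ell$ supports $f'$ at $b$, so $|\ell|\leq C\int_{\partial Q}f'$ on $Q$. Using \eqref{eq:eta}, we find $0<c_0<1$ with
$$
\int_{\partial Q}f-\int\psi f\geq\frac{1-t}2\int_{\partial Q}f'\geq c_0\int_{\partial Q}f.
$$

Since $j2^{1-j}\leq1$, \eqref{eq:weights} gives $k^{d-1}\int_{\partial Q}f\leq(1+O(k^{-1}))\Sigma_\partial(f)$. At an interior point of $A$, the value of $f$ is at most its average over a ball of radius $c/k$. Hence $\Sigma(f)\leq\Sigma_\partial(f)+Ck^d\int_Qf\leq Ck\Sigma_\partial(f)$. On the support of $\psi$, the Lipschitz bound gives $|\Pi f-f|\leq Ck^{-d}\Sigma_\partial(f)$. Finally, $np=k^d(1+\frac\psi{2k}+O(k^{-2}))$ by \eqref{eq:EM}. Combining these estimates with \eqref{eq:weights}, we obtain
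$$
n\int p\,\Pi f\leq\Sigma(f)-\tfrac12\Sigma_\partial(f)+\tfrac12(1-c_0)\Sigma_\partial(f)+O(k^{-1})\Sigma_\partial(f)\leq\Sigma(f).\qedhere
$$
\end{proof}

\subsection{Fluctuations Tested on Convex Functions}

Let $l_1,\ldots,l_\nu$ be the lattice distances to the facets of $Q$, and let $\beta=\min(\frac12,\frac2d)$. Put
$$
W=e^{\varphi}\prod_{i=1}^\nu(l_i+1/k)^{-\beta},\qquad W_\infty=e^{\varphi}\prod_{i=1}^\nu l_i^{-\beta}.
$$
Since $Q$ is simple and $\beta\leq\frac12$, the function $W_\infty$ is integrable and $\int W^2\leq C\log^dk$. Also $W\geq c$. We choose the linear function $\varphi$ so that $W_\infty\,dx$ has barycenter $b$; this is possible because $b$ is an interior point.

Let $\lambda=(\log k)^{C_0}$ for a large constant $C_0>4$. For $1\leq m\leq n$, define
$$
F_m=\min(1,\lambda m^{-\beta}W),\qquad U_m=\{x\in Q:F_m(x)<1\},\qquad\|f\|_{(m)}=m\int_QF_m\,\Pi f.
$$
Note that $F_m\geq F_n$ and $U_m\subset U_n$.

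\begin{lemma}\label{lem:noise}
For $E\subset A$, put $N_E=1+m|E|/k^d$. Let $(Z_a)_{a\in A}$ be random variables with $Z_a\geq-Cm/k^d$, such that for all $E$, all $u\in[-1,1]^E$ and all $t\geq1$,
\begin{equation}\label{eq:tail}
\Pr\Bigl(\Bigl|\sum_{a\in E}u_aZ_a\Bigr|>C\bigl(\sqrt{N_Et}+t\bigr)\Bigr)\leq2e^{-t}.
\end{equation}
Then, with overwhelming probability, $|\sum_aZ_af(a)|\leq\|f\|_{(m)}/\log k$ for all $f\in\cF(U_m)$.
\end{lemma}

\begin{proof}
\emph{Step 1: pointwise bounds.} Let $f\in\cF(U_m)$, let $\ell\leq f$ be affine, and let $v$ be a vertex at which $\ell$ is maximal. Use the lattice distances $x^1,\ldots,x^d$ to the facets through $v$ as coordinates, and put $V(x)=\prod_j(x^j+1/k)$. For $x\in Q$, the box $\prod[0,cx^j]$ lies in $Q$ and contains at least $ck^dV(x)$ points of $A$. On this box $f\geq\ell(x)$, and within distance $C/k$ of it $W\geq cV(x)^{-\beta}$. By \eqref{eq:weights},
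\begin{equation}\label{eq:box}
\|f\|_{(m)}\geq c\,\ell(x)\min\bigl(mV(x),\ \lambda(mV(x))^{1-\beta}\bigr).
\end{equation}

If $f\neq0$, we can choose $\ell$ with $\ell(v)=\max f$ and $\ell(y)\geq0$ for some $y\in U_m$. The definition of $U_m$ gives $mV(y)\geq c\lambda^{1/\beta}$. Applying \eqref{eq:box} at $(v+y)/2$, we get $\|f\|_{(m)}\geq c\lambda^{1/\beta}\max f$. Now let $x\in Q$ be arbitrary, and let $\ell$ support $f$ at $x$. Use the last bound if $mV(x)\leq\lambda^{1/\beta}$, and \eqref{eq:box} otherwise. In both cases,
\begin{equation}\label{eq:pointwise}
f(x)(1+mV(x))^{1-\beta}\leq C\lambda^{-1}\|f\|_{(m)}.
\end{equation}

\emph{Step 2: dyadic classes.} Partition $A$ according to the values $\lfloor\log_2(kl_i(a))\rfloor\in\{-\infty,0,1,\ldots\}$, $1\leq i\leq\nu$. There are $O(\log^\nu k)$ classes. Fix a class $E$, and put $R=\Conv(E)$ and $R^+=R+\frac14(R-R)$. On $R$, each $l_i$ takes values in an interval $[e,2e]$ with $e\geq0$, so on $R^+$ it takes values in $[\frac34e,\frac94e]$. Hence $R^+\subset Q$, and $|E|\leq Ck^dV(x)$ for all $x\in R^+$ and any choice of vertex. By \eqref{eq:pointwise}, the number $f_E=\max_{R^+}f$ satisfies
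\begin{equation}\label{eq:class}
f_EN_E^{1-\beta}\leq C\lambda^{-1}\|f\|_{(m)}.
\end{equation}

\emph{Step 3: chaining.} We may assume $f_E>0$. By John's theorem, there are coordinates on the affine span of $R$ in which $R$ lies between concentric balls of radii $1$ and $d$. Then $R^+$ contains the $\frac12$-neighborhood of $R$. So the restriction of $f/f_E$ to $R$ extends to a $2$-Lipschitz convex function on a fixed cube. By Bronshtein's theorem \cite{Bro}, uniformly bounded and uniformly Lipschitz convex functions on a cube of dimension at most $d$ have uniform $\eps$-nets of size $\exp(C\eps^{-d/2})$. Fix such nets for $\eps=2^{-j}$, $0\leq j\leq J$, where $2^{Jd/2}\asymp N_E$. Let $f_j$ be a nearest member of the $j$-th net to $f/f_E$.

Apply \eqref{eq:tail}, with $t=C2^{jd/2}\log^2k$, to all possible functions $f_0$ and $2^j(f_j-f_{j-1})/3$. Apply it also to $u=1$; with the lower bound on $Z_a$, this gives $\sum_E|Z_a|\leq CN_E\log^2k$, which controls the remainder $f/f_E-f_J$. By a union bound, with overwhelming probability we have, for all $E$ and $f$,
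$$
\Bigl|\sum_{a\in E}Z_af(a)\Bigr|\leq Cf_E\log^2k\Bigl(\sum_{j=0}^J2^{-j}2^{jd/4}\sqrt{N_E}+2^{-J}N_E\Bigr)\leq Cf_EN_E^{1-\beta}\log^3k.
$$
Sum over the classes and use \eqref{eq:class}. The lemma follows if $C_0>\nu+4$.
\end{proof}

\subsection{Random Points Dominated by a Density}

The next lemma treats a group of points with comparable weights.

\begin{lemma}\label{lem:sampling}
Let $1\leq m\leq n$, and let $w_1,\ldots,w_m>0$ have sum $1$ and ratios at most $2$. Let $p$ be a probability density on $Q$ with $|Q|p\to1$ uniformly as $k\to\infty$, and put $\alpha^2=\avg((|Q|p-1)^2)$. Let $\Omega'$ be a Borel set of diameter at most $n^{-2}$, within distance $\lambda^{1/2}n^{-\beta}$ of the mean of $p$. Then, with probability at least
$$
|\Omega'|\exp\bigl(-(\tfrac12+o(1))m\alpha^2-n^{1-2\beta}\log^Ck\bigr),
$$
independent uniform points $x_1,\ldots,x_m\in Q$ have the following properties:
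\begin{enumerate}
\item they lie in $U_n$, at distance at least $n^{-2}$ from $\partial Q$;
\item $\sum w_ix_i\in\Omega'$;
\item $\sum w_if(x_i)\leq\int(1-\frac14F_n)\,p\,\Pi f$ for all normalized $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $m\leq\lambda^{2/\beta}$. Take $x_2,\ldots,x_m$ within distance $n^{-2}$ of a point of $\Omega'$. Then (2) holds for a set of $x_1$ of volume at least $|\Omega'|$. All these points tend to $b$, so $f(x_i)=o(\int f)$, and (1) and (3) hold. The probability is at least $|\Omega'|k^{-Cm}$, which suffices.

Now let $m>\lambda^{2/\beta}$, so that $\delta=\lambda m^{-\beta}\leq1/\lambda$. We have $F_m\geq c\delta$ and $\int F_m\leq C\delta$. Fix a smooth function $\chi\neq0$ with values in $[0,1]$ and compact support in the interior of $Q$. Fix a small $\rho>0$ and a bounded probability density $\eta$ with mean $b$, supported within distance $\rho$ of $b$. Draw the $x_i$ independently from the density
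$$
q=(1-F_m)p+\Bigl(\int F_mp\Bigr)\eta,
$$
which is bounded and vanishes outside $U_m$. Since $F_m/\delta\to W_\infty$ in $L^1$, the means of $q$ and $p$ differ by $o(\delta)$. Moreover, $\|q-p\|_1\leq C\delta$ and $\|q-p\|_2^2\leq C\delta^2\log^dk$.

With probability $1-o(1)$, the points satisfy (1) and
\begin{equation}\label{eq:typical}
\sum w_ix_i=\int xp+o(\delta),\qquad\sum w_i\chi(x_i)\geq c,\qquad\Bigl|\sum\nabla\chi(x_i)\Bigr|\leq Cm(\alpha+\delta).
\end{equation}
This follows from Chebyshev's inequality, since $m^{-1/2}=o(\delta)$ and $\int\nabla\chi=0$. By Bernstein's inequality, Lemma~\ref{lem:noise} applies to $Z_a=m\sum_iw_i(\phi_a(x_i)-\EE\phi_a(x_i))$. So with probability $1-o(1)$, we also have, for all $f\in\cF(U_m)$,
\begin{equation}\label{eq:before-shift}
\sum w_if(x_i)\leq\int q\,\Pi f+o(1)\int F_m\,\Pi f\leq\int(1-\tfrac12F_m)\,p\,\Pi f.
\end{equation}
The last inequality holds for small $\rho$, because $\Pi f\leq C\rho\int f$ on the support of $\eta$.

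Let $G\subset U_m^m$ be the set of tuples with all these properties, and let $\pi(G)$ be its uniform probability. The relative entropy of $q$ with respect to the uniform density is
\begin{align*}
H&=\int q\log\frac qp+\int p\log(|Q|p)+\int(q-p)\log(|Q|p)\\
&\leq C\|q-p\|_2^2+(\tfrac12+o(1))\alpha^2+C\alpha\|q-p\|_2.
\end{align*}
The entropy inequality $q^{\otimes m}(G)\log(1/\pi(G))\leq mH+\log2$ therefore gives
$$
-\log\pi(G)\leq(\tfrac12+o(1))m\alpha^2+m\delta^2\log^Ck.
$$

It remains to arrange (2). For $|u|\leq\rho\delta$, apply the diffeomorphism $x\mapsto x+\chi(x)u$ to every point of a tuple in $G$. The new points lie in $U_m$ and satisfy (1). The left-hand side of \eqref{eq:before-shift} increases by at most $C\rho\delta\int f\leq\frac14\int F_mp\,\Pi f$, for small $\rho$. Thus (3) holds for $f\in\cF(U_m)$, and by \eqref{eq:minimal} for all normalized $f$.

The weighted mean moves by $(\sum w_i\chi(x_i))u$. By \eqref{eq:typical}, for each tuple in $G$ the vectors $u$ that achieve (2) fill a volume at least $|\Omega'|$. By Fubini's theorem, some single $u$ serves for a subset of $G$ of probability at least $|\Omega'|\pi(G)$. On $G$, the Jacobian of the map is
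$$
\prod_i\bigl(1+u\cdot\nabla\chi(x_i)\bigr)\geq\exp\bigl(-Cm\delta(\alpha+\delta)\bigr).
$$
Since $\alpha\delta\leq\alpha^2/\log k+\delta^2\log k$ and $m\delta^2\leq\lambda^2n^{1-2\beta}$, the lemma follows.
\end{proof}

\subsection{The Second-Order Formula}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Put $\theta=\frac1n\sum r_i^2\geq1$.

\emph{Upper bound.} Let $d\geq3$ and $\max r_i=o(k)$. Since $\Theta_k\leq1$, we may assume $\fD>0$. Continuous convex functions are uniform limits of smooth ones, and $\cL$ vanishes on constants. So we can choose a smooth convex $f_0$ with $\int f_0=0$, $\|f_0\|_2=1$ and $D=-\cL(f_0)>0$ arbitrarily close to $\fD$. Apply \eqref{eq:upper} to $\gamma=1-f/k$, where $f=Df_0/(2\theta)$. By Taylor expansion,
$$
\sum_i\log\avg(\gamma^{r_i})=\sum_i\left(\binom{r_i}2\frac{\|f\|_2^2}{|Q|k^2}+O\Bigl(\frac{r_i^3}{\theta^3k^3}\Bigr)\right)=\Bigl(\frac{\theta-1}2\|f\|_2^2+o(1)\Bigr)k^{d-2}.
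$$
By \eqref{eq:EM},
\begin{equation}\label{eq:denominator}
-\sum_{a\notin I}\log\gamma(a)=\bigl(\tfrac12\cL(f)+\tfrac12\|f\|_2^2+o(1)\bigr)k^{d-2}.
\end{equation}
The sum is $(-D^2/(8\theta)+o(1))k^{d-2}$, as required.

\emph{Lower bound.} Let $d\geq2$ and $0<\eps<1$, and let $h$ and $p$ be as in Lemma~\ref{lem:tilt}. Let $\cG$ consist of the measures $\mu$ that satisfy the barycenter bound in \eqref{eq:zeta} and
$$
n\mu(f)\geq\Sigma(f)-\frac{\|f\|_{(n)}}{8|Q|}\qquad\text{for all }f\in\cF(U_n).
$$
Note that $\Sigma(f)\leq Cn\int\Pi f\leq C\lambda^{-1}\sqrt n\,\|f\|_{(n)}$. Hence \eqref{eq:zeta} and Lemma~\ref{lem:noise}, applied with $m=n$ and $Z_a=\xi_a-1$, show that $\zeta\in\cG$ with overwhelming probability. Let $\Omega$ be given by Proposition~\ref{prop:criterion}.

Group the indices $i$ according to the value of $\lfloor\log_{1+\eps}r_i\rfloor$. There are $O(\log k)$ nonempty groups. Let the $j$-th group have $m_j$ members, and let $n_j$ be the sum of its $r_i$. Choose $\tau_j\geq0$ with $\sum n_j\tau_j=n$ and $\max\tau_j=o(k)$, and put
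$$
p_j=\frac1{|Q|}\Bigl(1+\frac{\tau_jh}{2k}\Bigr),\qquad\text{so that}\qquad\sum_jn_jp_j=np.
$$
Let $y_j$ be the mean of $p_j$. Let $e$ be the vector from the mean of $p$ to a point of $\Omega$. Then $|e|\leq Ck^{-2}+n^{-1/2}\log^2k\leq Cn^{-\beta}\log^2k$.

We apply Lemma~\ref{lem:sampling} to each group, with weights $r_i/n_j$ and density $p_j$. For every group but the last, let $\Omega'$ be the ball of radius $n^{-4}$ about $y_j+e$. For the last, condition on the other groups, and let $\Omega'$ be the set of weighted means for which $\bar x\in\Omega$. This set has volume at least $|\Omega|$ and lies within $Cn^{-3}$ of $y_j+e$. The resulting points satisfy $\bar x\in\Omega$ and, by Lemma~\ref{lem:tilt},
$$
\sum_ir_if(x_i)\leq n\int(1-\tfrac14F_n)\,p\,\Pi f\leq\Sigma(f)-\frac{\|f\|_{(n)}}{8|Q|}
$$
for all normalized $f$. So Proposition~\ref{prop:criterion} applies with $U=U_n$. Multiplying the probabilities and using \eqref{eq:theta}, we obtain
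\begin{equation}\label{eq:lower}
\log\Theta_k(\br)\geq-(1+o(1))\,\frac{\sum_jm_j\tau_j^2}n\cdot\frac{(\fD+\eps)^2}8\,k^{d-2}-k^{\max(0,d-4)}\log^Ck.
\end{equation}

For arbitrary $\br$, take $\tau_j=1$. Since $\sum m_j=s\leq n$, this proves the last two assertions of the theorem. If $\max r_i=o(k)$, take
$$
\tau_j=\frac{n_j}{m_j\theta'},\qquad\text{where}\qquad\theta'=\frac1n\sum_j\frac{n_j^2}{m_j}\geq\frac\theta{1+\eps}.
$$
Then $\sum m_j\tau_j^2=n/\theta'$. For $d\geq3$, letting $\eps\to0$ in \eqref{eq:lower} gives the lower bound in \eqref{eq:second}.
\end{proof}

We end by showing that the hypotheses of \eqref{eq:second} are needed.

\begin{example}\label{ex:range}
Let $Q$ be smooth with $d\geq3$ and $\fD>0$, and fix a large integer $t$. Let $\lfloor t^{-3}k^{d-2}\rfloor$ of the $r_i$ equal $t^2k$, and let the others equal $1$. Then $\theta\to1+t/|Q|$, so the coefficient in \eqref{eq:second} is $O(1/t)$. Now apply \eqref{eq:upper} to $\gamma=1-Df_0/(2k)$. The large indices contribute at most $Ck^{d-2}/t$ to the logarithm, with $C$ independent of $t$, and the others contribute $0$. By \eqref{eq:denominator},
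$$
\log\Theta_k(\br)\leq-\bigl(D^2/8-C/t+o(1)\bigr)k^{d-2}.
$$
So \eqref{eq:second} fails for large $t$, although $\max r_i=O(k)$.
\end{example}

\begin{example}\label{ex:singular}
Let $Q=\Conv(\pm4e_1,\pm e_2)\times[0,1]\subset\RR^3$. This is a parallelepiped whose opposite facets have equal measure. Convexity along each edge direction gives $\cL(f)\geq0$ for all convex $f$, so $\fD(Q)=0$. The function $f=\max(0,1-k(1-x_2))$ equals $1$ at $k+1$ points of $A$, vanishes at the others, and has integral $\frac43k^{-2}$. Applying \eqref{eq:upper} to $\gamma=1-f/4$ gives
$$
\log\Theta_k(1,\ldots,1)\leq-\bigl(\tfrac13-\log\tfrac43\bigr)k+O(1).
$$
Since $\frac13>\log\frac43$, singularities in codimension two can contribute at the order $k^{d-2}$.
\end{example}

\end{document}
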